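# Integrable coinvariants of Yangian doubles and a Verlinde formula for the quantum KZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra and every positive integer level, we extend the Enriquez–Felder coinvariant construction from induced modules to integrable modules. The resulting spaces are flat deformations of the WZW conformal blocks on the sphere. They are cut out by one explicit Yangian equation, and their Sugawara connection is the qKZ connection. In type A this proves, for integrable weights, an identification expected by Mukhin and Varchenko. For numerical ħ we prove the Verlinde formula and an Ext-vanishing theorem outside explicit hyperplanes.

## 1. Previous results and what is new

Enriquez and Felder [EF] considered modules over the Yangian double of $\mathfrak{sl}_2$ induced from $\mathbb C^2$. They proved that the quantum Sugawara element acts on their coinvariants by the qKZ operators of [FR]. Etingof and Kazhdan [EK] extended this to $\mathfrak{sl}_N$, with rational, trigonometric and elliptic $R$-matrices, and remarked that the rational case extends to any simple $\mathfrak g$. Both papers use induced modules and formal $\hbar$. The coinvariants of induced modules form the whole tensor product of the inducing spaces, so the fusion rules do not appear.

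Mukhin and Varchenko [MV1] found a qKZ-invariant subbundle of "quantized conformal blocks" for $\mathfrak{gl}_N$, defined as the kernel of an explicit operator. They expected the construction of [EF] to produce it. Their operator deforms the classical one, but this gives only an upper bound on the generic dimension of the kernel. The more precise results I know concern $\mathfrak{sl}_2$, through hypergeometric integrals [MV2], and vector representations of $\mathfrak{gl}_N$ at level one and generic points [RTVZ].

This paper proves the following for every simple $\mathfrak g$ and every positive integer level.

1. Every integrable highest weight module deforms flatly to the Yangian double, with an explicit presentation (Theorem 1).
2. The coinvariants of these modules are flat, have Verlinde rank, equal the quantized conformal blocks, and carry the qKZ connection (Theorem 2, the main result).
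3. For numerical $\hbar$, the Verlinde formula and a Yangian version of Teleman's vanishing theorem hold off explicit hyperplanes (Theorem 3).

For earlier constructions of level-one modules and vacuum modules, see [I] and [KL]. Coinvariants remain formal in $\hbar$ here, as in [EF, EK].

## 2. Definitions and statements

### 2.1. The Yangian

Let $\theta$ be the highest root of $\mathfrak g$, with $(\theta,\theta)=2$, and let $e$ be a root vector for $\theta$. Let $h^\vee=(\rho,\theta)+1$. Let $\{x_a\}$ be an orthonormal basis of $\mathfrak g$ and put $\Omega=\sum x_a\otimes x_a$.

Write $F_\lambda$ for the finite-dimensional irreducible $\mathfrak g$-module with highest vector $v_\lambda$. A vector is *singular* if $\mathfrak n_+$ kills it. On singular vectors of weight $\lambda$, the element $\sum x_a^2$ acts by $c_\lambda=(\lambda,\lambda+2\rho)$.

We use the following facts ([D]; [GTW, Thm. 7.4]; [W, §3]). The Yangian $Y$ is a graded Hopf algebra, free over $\mathbb C[\hbar]$, with $Y/\hbar Y=U(\mathfrak g[t])$. It is generated by $\mathfrak g$ and by lifts $J(x)$ of $xt$, with $\deg J(x)=\deg\hbar=1$. We have
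$$[x,J(y)]=J([x,y]),\qquad \Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac\hbar2[x\otimes1,\Omega].$$
The Hopf automorphisms $\tau_s$ fix $\mathfrak g$ and send $J(x)$ to $J(x)+sx$. The antipode satisfies $S^2=\tau_{-\hbar h^\vee}$. We write $U(s)$ for the pullback of a module $U$ by $\tau_s$, and $y_1\otimes y_2\otimes\cdots$ for iterated coproducts. For a lift $y$ of $f\in\mathfrak g[t]$, the reduction of $\hbar^{-1}(\Delta-\Delta^{op})(y)$ is
$$\delta(f)=\Big[f(u)\otimes1+1\otimes f(u'),\ \frac{\Omega}{u-u'}\Big].$$

The universal $R$-matrix $R(s)=1+\sum_{r\ge1}R_rs^{-r}$ has $R_r\in Y\otimes Y$ of degree $r$. It satisfies the Yang–Baxter equation and
$$\begin{gathered}
R(s)\,(\tau_s\otimes1)\Delta(y)=(\tau_s\otimes1)\Delta^{op}(y)\,R(s),\\
(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},\qquad R(s)^{-1}=R_{21}(-s),\\
(\tau_a\otimes\tau_b)R(s)=R(s+a-b),\qquad R(s)\equiv1+\frac{\hbar\,\Omega}{s+u-t}\pmod{\hbar^2}.
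\end{gathered}\tag{1}$$
For invertible $s\in\mathbb C[[\hbar]]$, the series $R(s)$ converges in the completion by degree, and these identities hold there.

Fix a positive integer $k$, and put
$$\kappa=k+h^\vee,\qquad\eta=\hbar\kappa,\qquad E=J(e).$$
Let $P_k$ be the set of dominant integral weights $\lambda$ with $(\lambda,\theta)\le k$. For $\lambda\in P_k$ we always write $m=k+1-(\lambda,\theta)$.

### 2.2. Modules over the double

As in [EK], we encode a module over the double by an action and a coaction.

**Definition.** A *dimodule of level $k$* is a nonnegatively graded $Y$-module $N$, free over $\mathbb C[\hbar]$ and with finite-dimensional graded pieces, together with a degree-preserving right coaction $v\mapsto v_{(0)}\otimes v_{(1)}$. We require that the operator
$$D(a\otimes v)=v_{(1)}a\otimes v_{(0)}$$
on $Y\otimes N$ satisfy $D\equiv1\pmod\hbar$ and
$$D\,\Delta(y)=(\tau_{-\hbar k}\otimes1)\Delta^{op}(y)\,D.\tag{2}$$

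Since $1\otimes y=\Delta(y_2)(S^{-1}(y_1)\otimes1)$, relation (2) is equivalent to
$$D(1\otimes yv)=\tau_{-\hbar k}(y_3)\,v_{(1)}\,S^{-1}(y_1)\otimes y_2v_{(0)}.\tag{3}$$
We label auxiliary copies of $Y$ by $0$ and $0'$. Coassociativity then reads $(\Delta\otimes1)D=D_0D_{0'}$.

The *Weyl module* $W(\lambda)=Y\otimes_{U\mathfrak g}F_\lambda$ is a dimodule, with
$$D(1\otimes yv)=\tau_{-\hbar k}(y_3)S^{-1}(y_1)\otimes y_2v\qquad(v\in F_\lambda).$$
This is well defined because elements of $\mathfrak g$ are primitive and fixed by $\tau$. Coassociativity and (3) follow directly from the formula. It is trivial modulo $\hbar$ because $Y/\hbar Y$ is cocommutative.

**Theorem 1.** *For $\lambda\in P_k$, the quotient*
$$L(\lambda)=W(\lambda)\big/\,Y E^mv_\lambda$$
*is a dimodule of level $k$. In particular, it is free over $\mathbb C[\hbar]$. Its reduction modulo $\hbar$ is the irreducible integrable $\widehat{\mathfrak g}$-module $\bar L(\lambda)$ of level $k$.*

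In $\bar L(\lambda)$, the algebra $t\mathfrak g[t]$ acts by creation operators. The modules of [EF] correspond to graded duals of dimodules. Thus their invariant linear forms are vectors in our notation.

### 2.3. Coinvariants

Let $N_1,\dots,N_n$ be dimodules of level $k$, and let $\widehat N$ be the completion of $N_1\otimes\dots\otimes N_n$ by degree. Let $z_1,\dots,z_n\in\mathbb C[[\hbar]]$ have distinct constant terms $\zeta_1,\dots,\zeta_n$, and put $z_{ij}=z_i-z_j$. Define
$$\mathbf D_i(z)=R_{0n}(z_{in}-\hbar k)\cdots R_{0,i+1}(z_{i,i+1}-\hbar k)\;D_{0i}\;R_{0,i-1}(z_{i,i-1})\cdots R_{01}(z_{i1}),\tag{4}$$
$$B(z)=\{v\in\widehat N:\ \mathbf D_i(z)(1\otimes v)=1\otimes v\ \text{ for all } i\}.$$
This is a $\mathfrak g$-module. For $\mathfrak{sl}_2$, evaluating the auxiliary factor in $\mathbb C^2$ with a spectral parameter and transposing turns (4) into the operator $i_{\mathbf z}(L^-_{(i)})$ of [EF]. So $B(z)$ is their dual space of coinvariants.

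The *Sugawara operator* of a dimodule is
$$\sigma(v)=\beta(v_{(1)})\,v_{(0)},\qquad\text{where }\ \beta=S^{-1}\tau_{\hbar k}=S\tau_\eta.$$
This is the transposed form of the Casimir construction in [EF]. Write $\sigma_i$ for $\sigma$ acting on $N_i$, and $\mathbf 1_i$ for the $i$-th basis vector of $\mathbb C^n$. The qKZ operators are
$$K_i(z)=R_{i,i-1}(z_{i,i-1}+\eta)\cdots R_{i1}(z_{i1}+\eta)\;R_{in}(z_{in})\cdots R_{i,i+1}(z_{i,i+1}).\tag{5}$$

Let $V_1,\dots,V_n$ be finite-dimensional modules over $Y_1=Y/(\hbar-1)$ whose $\mathfrak g$-constituents have highest weights in $P_k$. Make $V_j[\hbar]$ a graded $Y$-module by letting $y$ of degree $p$ act as $\hbar^p\,y|_{\hbar=1}$.

Put $V=V_1\otimes\dots\otimes V_n$ and $V(z)=V_1(z_1)\otimes\dots\otimes V_n(z_n)$. On $V(z)$, the element $E$ acts by
$$E(z)=\sum_j\big(z_je^{(j)}+\hbar J(e)^{(j)}\big)+\frac\hbar2\sum_{i<j}[e^{(i)},\Omega^{(ij)}].$$
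For $\lambda\in P_k$, define the *quantized conformal blocks*
$$C_\lambda(z)=\{v\text{ singular of weight }\lambda:\ E(z)^mv=0\}.$$
We take this kernel in $V[[\hbar]]$ in Theorem 2, and in $V$ with $\hbar=1$ in Theorem 3. Let $d_\lambda$ be the Verlinde number, that is, the coefficient of $[F_\lambda]$ in the product $[V_1]\cdots[V_n]$ in the level $k$ fusion ring.

For $\mathfrak{gl}_N$ evaluation modules and $\hbar=-1$, the space $C_\lambda(z)$ is that of [MV1]. Indeed, their operator differs from $E$ by an element of $U\mathfrak{gl}_N$ of weight $\theta$, and such elements kill singular vectors.

If $v\in V_j$ is singular of weight $\lambda$, then $E^mv=0$, because $(\lambda+m\theta,\theta)>k$. Hence there is a canonical $Y$-linear map
$$\pi_j:\ L(V_j):=\bigoplus_{\lambda\in P_k}L(\lambda)\otimes\operatorname{Hom}_{\mathfrak g}(F_\lambda,V_j)\longrightarrow V_j[\hbar],$$
which is the identity in degree $0$.

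**Theorem 2.**

*(a) Let each $N_j$ be a finite direct sum of modules $L(\mu)$ with $\mu\in P_k$. Then $B(z)$ is free of finite rank over $\mathbb C[[\hbar]]$, and $B(z)/\hbar B(z)$ is the classical dual space of coinvariants at $\zeta$.*

*(b) For $N_j=L(V_j)$, the map $\pi=\bigotimes\pi_j$ is an isomorphism*
$$B(z)\ \xrightarrow{\ \sim\ }\ \bigoplus_{\lambda\in P_k}U\mathfrak g\cdot C_\lambda(z)\ \subset V[[\hbar]],$$
*and $C_\lambda(z)$ has rank $d_\lambda$.*

*(c) The commuting operators $\sigma_i$ are isomorphisms $B(z)\to B(z+\eta\mathbf 1_i)$. In the situation of (b), $\pi\sigma_i=K_i(z)\pi$ on $B(z)$.*

For large $k$ the right side of (b) is all of $V[[\hbar]]$, and one recovers the full qKZ system of [EF].

### 2.4. Numerical ħ

By rescaling, any nonzero value of $\hbar$ reduces to $\hbar=1$. Suppose the $V_j$ are irreducible. On $V_i\otimes V_j$, the series $R(s)$ is a scalar series times a rational function $\bar R_{ij}(s)$ fixing the product of the highest vectors [D, GTW].

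Let $\Sigma_{ij}\subset\mathbb C$ be the finite set where $\bar R_{ij}$ has a pole or is not invertible. Define $\bar K_i$ by (5), with $\bar R$ in place of $R$. Put $L(\lambda)_1=L(\lambda)/(\hbar-1)$. We compute Ext in the category of $\mathfrak g$-locally finite $Y_1$-modules.

**Theorem 3.** *Let $\hbar=1$, $\lambda\in P_k$ and $z\in\mathbb C^n$.*

*(a) Wherever its factors are regular, $\bar K_i(z)$ maps $C_\lambda(z)$ into $C_\lambda(z+\kappa\mathbf 1_i)$.*

*(b) For every $z$, we have $\dim C_\lambda(z)\ge d_\lambda$.*

*(c) Suppose that*
$$z_i-z_j\notin\Sigma_{ij}+\kappa\,\mathbb Z_{\ge1}\qquad\text{for all } i<j.\tag{6}$$
*Then $\dim C_\lambda(z)=d_\lambda$, and $\operatorname{Ext}^q(L(\lambda)_1,V(z))=0$ for all $q>0$.*

For $V_j=\mathbb C^N$ we have $\Sigma_{ij}=\{\pm1\}$. So the Verlinde formula holds even at $z_1=\dots=z_n$, where the classical equation is vacuous.

Condition (6) cannot be omitted. Take $\mathfrak{sl}_2$, $k=1$, three copies of $\mathbb C^2$ with $J=0$, and $\lambda$ the fundamental weight. Then $E(z)$ sends the basis vector lowered in position $j$ to $z_j+j-2$ times the highest vector. At $z=(1,0,-1)$ we get $\dim C_\lambda(z)=2$, whereas $d_\lambda=1$.

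## 3. A cyclicity identity

**Lemma 4.** *Let $w$ be a vector in any $Y\otimes Y$-module, singular of weight $\lambda\in P_k$ for the diagonal $\mathfrak g$. Then*
$$\Delta(E^m)\,w=(\tau_{-\eta}\otimes1)\Delta^{op}(E^m)\,w.$$

*Proof.* Put $a=\Delta(E)$, $a'=(\tau_{-\eta}\otimes1)\Delta^{op}(E)$ and $b=-\hbar\,e\otimes1$. All three commute with the diagonal $\mathfrak n_+$ and raise weights by $\theta$. We regard them as operators on singular vectors. We have
$$a'=a-\hbar[e\otimes1,\Omega]+\kappa b.$$
Also $[e\otimes1,\Omega]=\frac12[e\otimes1,\Delta(\sum x_a^2)]$. On singular vectors of weight $\mu$ this equals
$$\tfrac12(c_\mu-c_{\mu+\theta})\,e\otimes1=-\big((\mu,\theta)+h^\vee\big)\,e\otimes1.$$
So on weight $\lambda+j\theta$ we have $a'=a+(m-1-2j)b$. Therefore
$$a'^{\,m}w=\big(a-(m-1)b\big)\big(a-(m-3)b\big)\cdots\big(a+(m-1)b\big)\,w.\tag{7}$$

Since $(\operatorname{ad}e)^2x=-2(e,x)e$, we have $[a,e\otimes1]=\hbar\,e\otimes e$. On singular vectors $1\otimes e=-e\otimes1$, so $[a,b]=b^2$ there.

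This relation implies that the product in (7) equals $a^m$, an identity from [MV1]. To check it, note that $\mathbb C\langle a,b\rangle/([a,b]-b^2)$ is spanned by the monomials $b^pa^q$. It therefore embeds in differential operators by $a=-d/dx$ and $b=1/x$. Both the product in (7) and $a^m$ send $x^s$ to $\prod_{j=0}^{m-1}(j-s)\,x^{s-m}$. ∎

**Corollary 5.** *Let $D$ satisfy (3). If $v$ is singular of weight $\lambda\in P_k$ and $D(1\otimes v)=1\otimes v$, then $D(1\otimes E^mv)=1\otimes E^mv$.*

*Proof.* Let $N$ be the module containing $v$. Let $Y\otimes Y$ act on $Y\otimes N$ by
$$(p\otimes q)\cdot(a\otimes w)=p\,a\,S(q_1)\otimes q_2w.$$
Then $\Delta(y)\cdot(1\otimes v)=1\otimes yv$ for all $y$. In particular, $1\otimes v$ is singular of weight $\lambda$. For $y=E^m$, Lemma 4 gives
$$1\otimes yv=\tau_{-\eta}(y_3)S(y_1)\otimes y_2v.$$
Apply $S^{-2}=\tau_{\hbar h^\vee}$ to the first factor. By (3), the right side becomes $D(1\otimes yv)$. ∎

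## 4. Proof of Theorem 1

**The classical limit of a dimodule.** Write $D=1+\hbar X$, and denote reduction modulo $\hbar$ by a bar. Coassociativity says
$$(\Delta\otimes1)X=X_0+X_{0'}+\hbar X_0X_{0'}.\tag{8}$$
So the first leg of $\bar X$ is primitive, and lies in $\mathfrak g[u]$. Define operators $x_at^{-r-1}$ on $\bar N$ by
$$\bar X=-\sum_{a,\ r\ge0}x_au^r\otimes x_at^{-r-1}=\frac{\Omega}{u-t}.$$
Antisymmetrizing (8), and taking the first-order term of (2), gives
$$[\bar X_0,\bar X_{0'}]=(\delta\otimes1)\bar X,\qquad [f(u)\otimes1+1\otimes f,\ \bar X]=\delta(f)+kf'(u)\otimes1$$
for $f\in\mathfrak g[t]$. Comparing coefficients, and using the action of $\mathfrak g[t]$, we obtain
$$[xt^p,yt^q]=[x,y]t^{p+q}+q\,\delta_{p+q,0}\,k\,(x,y)\qquad(p,q\in\mathbb Z).$$
Thus $\bar N$ is a $\widehat{\mathfrak g}$-module of level $k$, with local parameter $t^{-1}$.

In particular, $\bar W(\mu)$ is the usual Weyl module. We use two standard facts [K]. First, the operator
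$$\tfrac12\sum_a x_a^2+\sum_{a,\ r\ge1}(x_at^r)(x_at^{-r})$$
acts on the degree $p$ part of $\bar W(\mu)$ by $c_\mu/2+\kappa p$. Second, for $\lambda\in P_k$, the kernel of $\bar W(\lambda)\to\bar L(\lambda)$ is $U(\mathfrak g[t])(et)^mv_\lambda$.

**The quotient.** Put $\lambda'=\lambda+m\theta$. The vector $E^mv_\lambda$ is singular of weight $\lambda'$. It defines a $Y$-linear map $\varphi:W(\lambda')\to W(\lambda)$. By Corollary 5 and (3), $\varphi$ commutes with $D$, and hence with $X$.

Let $I$ be the image of $\varphi$, and let
$$I^{sat}=\{w\in W(\lambda):\ \hbar^rw\in I\text{ for some }r\}.$$
Both are stable under $Y$ and under the coefficients of $X$. We must prove that $I=I^{sat}$.

Choose a homogeneous basis of $Y$ lifting a PBW basis of $U(\mathfrak g[t])$. Let $y_{a,r}$ be the basis element lifting $x_at^r$, and let $\xi_{a,r}$ be its coefficient in $X$. Then $\xi_{a,r}$ has degree $-r-1$. The operator
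$$\Gamma=\tfrac12\sum_ax_a^2-\sum_{a,\ r\ge0}y_{a,r+1}\,\xi_{a,r}$$
is therefore well defined on every dimodule. It preserves degrees and commutes with $\hbar$ and $\varphi$.

Filter each graded piece of $W(\lambda')$ by powers of $\hbar$. By the first standard fact, the eigenvalues of $\Gamma$ there lie in $c_{\lambda'}/2+\kappa\mathbb Z_{\ge0}$. The same then holds on $I$. But $\hbar^rv_\lambda$ has eigenvalue $c_\lambda/2<c_{\lambda'}/2$. Hence $v_\lambda\notin I^{sat}$.

So $W(\lambda)/I^{sat}$ is a nonzero dimodule. Its reduction is a nonzero quotient of the irreducible module $\bar L(\lambda)$, and therefore equals it. Thus $I$ and $I^{sat}$ have the same image in $\bar W(\lambda)$. Since $I^{sat}\cap\hbar W(\lambda)=\hbar I^{sat}$, we get $I^{sat}=I+\hbar I^{sat}$. Induction on degree gives $I^{sat}=I$. ∎

## 5. The Sugawara connection

In this section the $N_j$ are arbitrary dimodules, and $k$ may be any complex number.

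**Lemma 6.**

*(i) $(\Delta\otimes1)\mathbf D_i=\mathbf D_{i,0}\mathbf D_{i,0'}$.*

*(ii) $\mathbf D_i$ satisfies (2) for the action of $Y$ on the completion of $\bigotimes_jN_j(z_j-z_i)$.*

*(iii) For $i<j$, we have $R_{00'}(z_{ij})\,\mathbf D_{i,0}\mathbf D_{j,0'}=\mathbf D_{j,0'}\mathbf D_{i,0}\,R_{00'}(z_{ij})$.*

*Proof.* (i) The identity holds for each factor of (4), and factors with disjoint indices commute.

(ii) Use the factors of (4), from right to left, to move the auxiliary leg of the iterated coproduct of $y$ past the legs $1,\dots,n$. Each step is the first identity of (1), except step $i$. That step is (2), and it introduces the shift $\tau_{-\hbar k}$.

(iii) Applying (2) to the second leg of $R(s)$ gives
$$D_{0l}\,R_{0'l}(s)\,R_{0'0}(s)=R_{0'0}(s+\hbar k)\,R_{0'l}(s)\,D_{0l}.\tag{9}$$
Let $T_l$ and $T'_l$ be the factors of $\mathbf D_{i,0}$ and $\mathbf D_{j,0'}$ acting on $N_l$. Put $s_l=z_{ij}-\hbar k$ for $i\le l<j$, and $s_l=z_{ij}$ otherwise. We claim that
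$$R_{00'}(s_l)\,T_lT'_l=T'_lT_l\,R_{00'}(s_{l-1}).$$
For $l\ne i,j$ this is the Yang–Baxter equation. For $l=i$ it is (9) with $s=z_{ji}$, combined with $R(s)^{-1}=R_{21}(-s)$. For $l=j$ it is (9) with $0,0'$ exchanged and $s=z_{ij}-\hbar k$. Combining these identities for $l=n,\dots,1$ proves (iii). ∎

The next proposition is the computation of [EF] in universal form. It implies Theorem 2(c), because each $\pi_j$ is $Y$-linear.

**Proposition 7.** *The operator $\sigma_i$ maps $B(z)$ isomorphically onto $B(z+\eta\mathbf 1_i)$, and $\sigma_iv=K_i(z)v$ for $v\in B(z)$.*

*Proof.* The operator $\sigma$ preserves degrees and is the identity modulo $\hbar$, so it is invertible. By (3),
$$\sigma(yv)=\tau_\eta(y_1)\,\beta(v_{(1)})\,S^{-1}(y_3)y_2\,v_{(0)}=\tau_\eta(y)\,\sigma(v),$$
$$D(1\otimes\sigma v)=S^{-1}(v_{(2)})v_{(1)}\,\tau_\eta(v_{(4)})\otimes\beta(v_{(3)})v_{(0)}=\tau_\eta(v_{(1)})\otimes\sigma(v_{(0)}).$$
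Put $z'=z+\eta\mathbf 1_i$. Together with the shift identity in (1), these formulas give
$$(\tau_\eta\otimes\sigma_i)\,\mathbf D_i(z)=\mathbf D_i(z')\,(\tau_\eta\otimes\sigma_i),\qquad\sigma_i\,\mathbf D_j(z)=\mathbf D_j(z')\,\sigma_i\quad(j\ne i).$$
This proves the first assertion.

Write (4) as $A_>D_{0i}A_<$, with $A_<=\sum a'\otimes a''$ and $a'$ in the auxiliary factor. The identity $(\Delta\otimes1)R=R_{13}R_{23}$ gives $(S\otimes1)A=A^{-1}$ for $A=A_<$ and $A=A_>$.

Let $v\in B(z)$, and write $v_{(0)}\otimes v_{(1)}$ for the coaction on the $i$-th factor. Since $A_<$ does not involve that factor, invariance of $v$ reads
$$\sum v_{(1)}a'\otimes a''v_{(0)}=\big((S\otimes1)A_>\big)(1\otimes v).$$
Apply the anti-automorphism $\beta=S\tau_\eta=S^{-1}\tau_{\hbar k}$ to the auxiliary factor. We get
$$\big((\tau_\eta\otimes1)A_<\big)^{-1}\big(\beta(v_{(1)})\otimes v_{(0)}\big)=\big((\tau_{\hbar k}\otimes1)A_>\big)(1\otimes v).$$
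Multiply on the left by $(\tau_\eta\otimes1)A_<$, and then let the auxiliary factor act on $N_i$. The left side becomes $\sigma_iv$ and the right side becomes $K_i(z)v$. ∎

## 6. Classical input

Let $Z\subset\mathbb P^1$ be finite and nonempty, and put $\mathfrak p_Z=\mathfrak g\otimes\mathcal O(\mathbb P^1\setminus Z)$. Attach an integrable highest weight module of level $k$ to each point of $Z$. Attach evaluation modules $F_{\nu_1},\dots,F_{\nu_r}$ to distinct points $p_1,\dots,p_r$ outside $Z$. Let $Q$ be the tensor product of all these modules. It is a $\mathfrak p_Z$-module by the residue theorem.

We use two published results. Both assume that all $\nu_j\in P_k$.

**(V)** The dimension of $H_0(\mathfrak p_Z,\mathfrak g;Q)$ is the multiplicity of the unit in the fusion product of all the attached highest weights ([TUY]; [B], including Prop. 2.3).

**(T)** If $|Z|=1$, then $H_q(\mathfrak p_Z,\mathfrak g;Q)=0$ for $q>0$. Equivalently, the relative cohomology with coefficients in the full dual $Q^*$ vanishes in positive degrees (Teleman [T, Thm. 0]).

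The following consequence is proved by standard propagation arguments.

**Lemma 8.** *(i) If some $\nu_j\notin P_k$, then $H_0(\mathfrak p_Z,\mathfrak g;Q)=0$.*

*(ii) If all $\nu_j\in P_k$, then $H_1(\mathfrak p_Z,\mathfrak g;Q)=0$.*

*Proof.* First let $Z=\{\infty\}$, carrying the module $M$. Then (ii) is (T). For (i), suppose $\nu_1\notin P_k$, and let $\phi$ be an invariant form on $Q$.

The current $e(x)=\sum_p(et^p)x^{-p-1}$ has commuting modes and satisfies $e(x)^{k+1}=0$ on $M$. Its part with $p<0$ is polynomial in $x$ on each vector. By invariance, its part with $p\ge0$ can be replaced inside $\phi$ by $-\sum_je^{(j)}/(x-p_j)$.

Take the coefficient of $(x-p_1)^{-k-1}$ in the resulting identity of rational functions. It shows that $\phi$ vanishes whenever its $F_{\nu_1}$-argument lies in $e^{k+1}F_{\nu_1}\ne0$. The vectors of $F_{\nu_1}$ with this vanishing property form a $\mathfrak g$-submodule. Hence $\phi=0$.

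Now induct on $|Z|$. Write $Q=Q'\otimes M$, where $M$ is attached to $p\in Z$. Then $M=\operatorname{Ind}F_\nu/M'$ with $\nu\in P_k$, and $M'$ is a quotient of $\operatorname{Ind}F_{\nu'}$ for some $\nu'\notin P_k$. For any dominant $\mu$, the module $Q'\otimes\operatorname{Ind}F_\mu$ is induced from $\mathfrak p_{Z\setminus p}$. Shapiro's lemma gives
$$H_*(\mathfrak p_Z,\mathfrak g;\,Q'\otimes\operatorname{Ind}F_\mu)=H_*(\mathfrak p_{Z\setminus p},\mathfrak g;\,Q'\otimes F_\mu),$$
where $F_\mu$ is the evaluation module at $p$.

Taking $\mu=\nu$ proves (i), by induction and right exactness of $H_0$. Taking $\mu=\nu'$ gives $H_0(Q'\otimes M')=0$. Then (ii) follows by induction from the exact sequence
$$H_1(Q'\otimes\operatorname{Ind}F_\nu)\to H_1(Q)\to H_0(Q'\otimes M').\qquad∎$$

## 7. Proof of Theorem 2(a) and (b)

**The classical space.** Let $M_j$ be the graded dual of $\bar N_j$. It is a finite sum of integrable highest weight modules, which we attach to $\zeta_j$. Then
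$$\mathcal N:=\widehat N/\hbar\widehat N=(M_1\otimes\dots\otimes M_n)^*.$$
Let $Z=\{\zeta_1,\dots,\zeta_n\}$. Write $\mathfrak p_Z=\mathfrak g\ltimes\mathfrak a$, where $\mathfrak a$ consists of the functions vanishing at infinity. The classical dual space of coinvariants is $B^{cl}=\mathcal N^{\mathfrak a}$.

The top components generate $\bigotimes M_j$ over $\mathfrak a$. So projection to degree $0$ is injective on $B^{cl}$, and $B^{cl}$ is finite-dimensional. Attaching $F_\lambda$ to infinity, we have
$$\operatorname{Hom}_{\mathfrak g}(F_\lambda,B^{cl})=H_0\big(\mathfrak p_Z,\mathfrak g;\,F_\lambda\otimes\textstyle\bigotimes M_j\big)^*.$$
By Lemma 8(i), only weights $\lambda\in P_k$ occur. For $N_j=L(V_j)$, the multiplicity of $F_\lambda$ is $d_\lambda$, by (V).

Write $\mathbf D_i=1+\hbar X_i$. By (1) and §4,
$$\bar X_i=\frac{\Omega}{\zeta_i+u-t},$$
expanded in powers of $u$. Its coefficients $-x_a(t-\zeta_i)^{-r-1}$, taken over all $i,a,r$, form a basis of $\mathfrak a$.

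The space $B=B(z)$ is the common kernel of the maps $v\mapsto X_i(1\otimes v)$. It is therefore $\hbar$-adically closed, and $B\cap\hbar\widehat N=\hbar B$. Hence $B/\hbar B\subset B^{cl}$, and $B$ is free of finite rank.

**Every classical block lifts.** Let $\lambda\in P_k$ and $r\ge1$. Let $\phi:F_\lambda\to\widehat N$ be a $\mathfrak g$-map with $X_i(1\otimes\phi)\equiv0\pmod{\hbar^r}$ for all $i$. We show that $\phi$ can be changed by a multiple of $\hbar^r$ so that these congruences hold modulo $\hbar^{r+1}$.

Let $\gamma_i$ be the reduction of $\hbar^{-r}X_i(1\otimes\phi)$. By Lemma 6(i), $X_i$ satisfies (8). So the auxiliary leg of $\gamma_i$ is primitive and lies in $\mathfrak g[u]$. Thus there is a unique linear map
$$\gamma:\mathfrak a\to\operatorname{Hom}(F_\lambda,\mathcal N)\qquad\text{with}\qquad\gamma_i=(1\otimes\gamma)\Big(\frac{\Omega}{\zeta_i+u-t}\Big)\ \text{ for all } i.$$
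It is $\mathfrak g$-equivariant, because $X_i$ commutes with the diagonal $\mathfrak g$.

Put $\mathsf r_{ij}=\Omega_{00'}/(\zeta_i+u-\zeta_j-u')$. We claim that, for $i\le j$,
$$\bar X_{i,0}\,\gamma_{j,0'}-\bar X_{j,0'}\,\gamma_{i,0}=[\gamma_{i,0}+\gamma_{j,0'},\ \mathsf r_{ij}].\tag{10}$$
For $i=j$, antisymmetrize (8), apply it to $1\otimes1\otimes\phi$, divide by $\hbar^{r+1}$ and reduce modulo $\hbar$. For $i<j$, put $R=R_{00'}(z_{ij})$ and rewrite Lemma 6(iii) as
$$R\,X_{i,0}X_{j,0'}-X_{j,0'}X_{i,0}\,R=\big[X_{i,0}+X_{j,0'},\ \hbar^{-1}(R-1)\big].$$
Apply this to $1\otimes1\otimes\phi$. The operators $X_i$ commute with right multiplication in the auxiliary factors, so every term is divisible by $\hbar^r$. Dividing and reducing gives (10).

The classical Yang–Baxter equation is the identity
$$[\bar X_{i,0},\bar X_{j,0'}]=[\bar X_{i,0}+\bar X_{j,0'},\ \mathsf r_{ij}]$$
with coefficients in $\mathfrak a$. Apply $\gamma$ to it and compare with (10). This gives
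$$\gamma([a,b])=a\,\gamma(b)-b\,\gamma(a)\qquad(a,b\in\mathfrak a).$$
So $\gamma$ is a relative $1$-cocycle of $(\mathfrak p_Z,\mathfrak g)$ with values in $(F_\lambda\otimes\bigotimes M_j)^*$.

By Lemma 8(ii) and duality, $\gamma(a)=a\psi$ for some $\mathfrak g$-map $\psi:F_\lambda\to\mathcal N$. Lift $\psi$ to a $\mathfrak g$-map $\tilde\psi:F_\lambda\to\widehat N$, using complete reducibility in each degree. Then $\phi-\hbar^r\tilde\psi$ is the required correction.

Start with any equivariant lift of a map $F_\lambda\to B^{cl}$, and iterate. The corrections converge to a map $F_\lambda\to B$. Hence $B/\hbar B=B^{cl}$, which proves (a).

**The image of $\pi$.** Now let $N_j=L(V_j)$. Modulo $\hbar$, the map $\pi$ is the projection to degree $0$, which is injective on $B^{cl}$. So $\pi$ embeds $B$ in $V[[\hbar]]$ as a direct summand over $\mathbb C[[\hbar]]$.

Let $B_\lambda\subset B$ be the singular vectors of weight $\lambda$. By (a), $B_\lambda$ has rank $d_\lambda$ if $\lambda\in P_k$, and is zero otherwise.

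Take $\lambda\in P_k$ and $v\in B_\lambda$. A common translation of the $z_j$ changes the action of $E$ by a multiple of $e$, so it does not change $E^mv$. By Lemma 6(ii), Corollary 5 therefore applies to each $\mathbf D_i$ with the same vector $E^mv$. It gives $E^mv\in B_{\lambda+m\theta}$. This space is zero, since $\lambda+m\theta\notin P_k$. Hence
$$\pi(B_\lambda)\subset C_\lambda(z).$$

Finally, $C_\lambda(z)$ is the kernel of a map of free modules. So $C_\lambda(z)/\hbar C_\lambda(z)$ embeds in the kernel of $(\sum\zeta_je^{(j)})^m$ on the singular vectors of weight $\lambda$ in $V$. That kernel is $\operatorname{Hom}_{\mathfrak g[t]}(\bar L(\lambda),V)$, where $\mathfrak g[t]$ acts on $V_j$ by evaluation at $\zeta_j$. By (V) it has dimension $d_\lambda$.

Thus $C_\lambda(z)$ has rank at most $d_\lambda$, and it contains the rank $d_\lambda$ direct summand $\pi(B_\lambda)$ of $V[[\hbar]]$. The two are equal, which proves (b). Part (c) was proved in Proposition 7. ∎

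## 8. Proof of Theorem 3

For a $\mathfrak g$-locally finite $Y_1$-module $M$, let $C_\lambda(M)$ be the kernel of $E^m$ on singular vectors of weight $\lambda$. By the definition of $L(\lambda)$,
$$C_\lambda(M)=\operatorname{Hom}_{Y_1}(L(\lambda)_1,M).$$
By Lemma 4, the flip of tensor factors is a natural isomorphism
$$C_\lambda(U\otimes M)\cong C_\lambda(M\otimes U(-\kappa)).\tag{11}$$

**Part (a).** Where it is regular, $\bar R_{ij}$ composed with the flip is a $Y_1$-map. The operator $\bar K_i(z)$ is the composite of three maps:

1. Move $V_i(z_i)$ to the last position by these intertwiners.
2. Bring it to the first position, as $V_i(z_i+\kappa)$, by (11).
3. Move it back to position $i$ by these intertwiners.

Each map preserves $C_\lambda$. This proves (a).

**Generic points.** The affine BGG resolution [GL] is a graded resolution of the $\mathfrak g[t]$-module $\bar L(\lambda)$ by modules $U(\mathfrak g[t])\otimes_{U\mathfrak g}G_q$. Here the $G_q$ are finite-dimensional graded $\mathfrak g$-modules, and each irreducible module occurs at most once in $\bigoplus_qG_q$.

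This lifts to a graded resolution of $L(\lambda)$ by the modules $Y\otimes_{U\mathfrak g}G_q$. Indeed, let $N$ be a nonnegatively graded $Y$-module, free over $\mathbb C[\hbar]$, with finite-dimensional graded pieces. A graded surjection $U(\mathfrak g[t])\otimes_{U\mathfrak g}G\to\bar N$ lifts to a map $Y\otimes_{U\mathfrak g}G\to N$. The lift is surjective by graded Nakayama. Its kernel is again free and reduces to the classical kernel. Theorem 1 allows us to start this induction with $N=L(\lambda)$.

The lifted resolution remains exact at every value of $\hbar$, since all its terms and kernels are free over $\mathbb C[\hbar]$. Its specialized terms are projective among $\mathfrak g$-locally finite modules. Applying $\operatorname{Hom}(-,V(z))$ gives a complex on the fixed finite-dimensional space
$$\bigoplus_q\operatorname{Hom}_{\mathfrak g}(G_q,V),$$
with differentials polynomial in $(z,\hbar)$. Because of the grading, rescaling $(z,\hbar)$ gives an isomorphic complex.

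At $\hbar=0$ and distinct $z_j$, results (T) and (V) show that its cohomology lies in degree $0$ and has dimension $d_\lambda$. By semicontinuity and constancy of the Euler characteristic, the same holds on a nonempty Zariski open set of $(z,\hbar)$. By rescaling, it holds at $\hbar=1$ for all $z$ in a nonempty Zariski open set $\mathcal U\subset\mathbb C^n$.

So the conclusions of (c) hold on $\mathcal U$. The dimension of a kernel can only increase under specialization, which proves (b).

**All points satisfying (6).** Let $U$ be finite-dimensional. Tensoring with $U$ on either side is exact and has an exact left adjoint, given by tensoring with a dual of $U$. It therefore preserves injective resolutions. Applying (11) to an injective resolution of $M$ gives, for all $q$,
$$\operatorname{Ext}^q(L(\lambda)_1,\,U\otimes M)\cong\operatorname{Ext}^q(L(\lambda)_1,\,M\otimes U(-\kappa)).\tag{12}$$

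Suppose $z$ satisfies (6), and let $1\le i\le n$. Put
$$z'=z-\kappa(\mathbf 1_1+\dots+\mathbf 1_i).$$
Let $U$ be the product of the first $i$ factors of $V(z)$, and $M$ the product of the others. By (6), $z_a-\kappa-z_b\notin\Sigma_{ab}$ for $a\le i<b$. So the $R$-matrices give an isomorphism $V(z')\cong M\otimes U(-\kappa)$. By (12), the Ext groups at $z$ and $z'$ agree in every degree, including degree $0$.

The point $z'$ again satisfies (6). Iterating, the Ext groups are the same at all points
$$z-\kappa(r_1,\dots,r_n),\qquad r_1\ge\dots\ge r_n\ge0,\quad r_j\in\mathbb Z.$$
These points are Zariski dense in $\mathbb C^n$, so one of them lies in $\mathcal U$. This proves (c). ∎
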